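\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gr}{\mathcal G}
\newcommand{\lt}{\mathsf t}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Type semigroups of finitely generated groups]{A representation theorem
for type semigroups of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the type semigroups of minimal actions of finitely generated
groups on the Cantor set. They are exactly the countable, simple, atomless,
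conical refinement monoids, with order unit $u$, for which there is a constant
$C$ such that $kx\leq ky$ always implies $x\leq y+Cu$. Each of these monoids
comes from a free minimal action of the free group on two generators. If the
whole space must have type $u$, then the least possible number of generators
is bounded above and below by linear functions of the least $C$. With one more
condition, the characterization extends to all weakly divisible type
semigroups, without minimality.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group of automorphisms of a Boolean algebra $B$ or, equivalently,
of homeomorphisms of its Stone space $X$. The equidecomposability types of the
elements of $B$ generate a commutative monoid $S(X,G)$, the {\em type
semigroup} of the action.

Jen\v ca proved in \cite{Jen} that every MV-algebra is the set of orbits of a
group acting on a Boolean algebra; see also \cite{LawSco}. Beyond the lattice
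ordered case, Wehrung proved that every countable conical refinement monoid is
the type semigroup of a group acting on a Boolean ring
\cite[Theorem 4.8.9]{Weh}. Boldrini and Prasad \cite{BolPra} used this theory
to construct topologically free minimal actions without dynamical comparison,
for the free group of infinite rank. These constructions do not give finitely
generated groups. For finitely generated free groups, Ara and Exel
\cite{AraExe} obtained embeddings of prescribed monoids into type semigroups.
For minimal Cantor actions of $\Z$, the type semigroups are the positive cones
of the countable noncyclic simple dimension groups; this goes back to Herman,
Putnam and Skau \cite{HPS}. We refer to \cite{Ara,Ker,Mel} for the role of the
invariant in dynamics.

Which monoids occur if $G$ is an arbitrary finitely generated group? We show
that finite generation imposes two algebraic conditions
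(Theorem~\ref{thm:nec}). The first says that perforation is bounded, and the
second that certain intersections of ideals are finitely generated. Our main
result is the converse: a countable weakly divisible conical refinement monoid
with these two properties is the type semigroup of a {\em free} action of a
free group of finite rank (Theorem~\ref{thm:main}). For minimal actions on the
Cantor set, weak divisibility and the second condition are automatic, so the
answer is complete (Corollary~\ref{cor:min}). Moreover, all monoids that occur
in the minimal case occur already for the free group $F_2$. We do not treat the
converse for monoids that are not weakly divisible.

We work, as \cite{Weh} and \cite{BolPra} do, in the group of homeomorphisms
that preserve a monoid-valued measure of Dobbertin \cite{Dob}. The use of Baire
category in this group comes from \cite{BolPra}. The main new step is that any
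finite set of relations can be realized with a fixed number of additional
generators, all of them close to the identity. This allows us to use the same
generators infinitely many times. Our counting of relations and our changes of
generators are inspired by the theory of cost \cite{Gab}.

\section{Definitions and basic facts}

All monoids are commutative, and $\N=\{0,1,2,\dots\}$. In a monoid $M$, we
write $x\leq y$ iff $x+z=y$ for some $z$. The {\em ideal} generated by $x$ is
$\gen x=\{y:y\leq nx\text{ for some }n\}$. A nonzero element $u$ is an {\em
order unit} iff $\gen u=M$. The monoid $M$ is
\begin{itemize}
\item {\em conical} iff $x+y=0$ implies $x=y=0$;
\item a {\em refinement monoid} iff, whenever $\sum_ix_i=\sum_jy_j$, there are
$z_{ij}$ with $x_i=\sum_jz_{ij}$ and $y_j=\sum_iz_{ij}$;
\item {\em simple} iff $M\neq 0$ and every nonzero element is an order unit;
\item {\em atomless} iff every nonzero element is a sum of two nonzero elements;
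\item {\em weakly divisible} iff every element has the form $2y+3z$.
\end{itemize}
In the last case, iteration shows that for every $k$, each element has the form
$\sum_in_ix_i$ with all $n_i\geq k$.

Let $G$ act on a nonempty compact zero-dimensional Hausdorff space $X$. For
$f,g\in C(X,\N)$, write $f\sim g$ iff $f=\sum_i1_{U_i}$ and
$g=\sum_i1_{s_iU_i}$ for some clopen sets $U_i$ and some $s_i\in G$. Then
$S(X,G)=C(X,\N)/{\sim}$. We denote the class of $f$ by $[f]$ and put
$[U]=[1_U]$. The following facts are standard \cite{Mel,Weh}. The monoid
$S(X,G)$ is a conical refinement monoid with order unit $[X]$, and it is
countable if $X$ is metrizable. Every decomposition $[U]=x+y$ comes from a
clopen partition of $U$. We have $[U]\in\gen{[V]}$ iff the translates of $V$
cover $U$. Thus $S(X,G)$ is simple iff the action is minimal. The {\em full
group} of the action consists of the homeomorphisms of $X$ that agree locally
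with elements of $G$.

Let $M$ be a countable conical refinement monoid. An {\em $M$-space} is a
compact metrizable zero-dimensional space with a finitely additive map $\mu$
from its clopen sets to $M$, such that $\mu(U)=0$ only for $U=\emptyset$ and
every decomposition $\mu(U)=x+y$ comes from a clopen partition of $U$. Clopen
subsets and finite disjoint unions of $M$-spaces are $M$-spaces. An {\em
isomorphism} of $M$-spaces is a homeomorphism that preserves $\mu$.

\begin{theorem}[{\cite{Dob}; see also \cite[Chapter 4]{Weh}}]
\label{thm:dob}
For every $x\in M$ there is an $M$-space of total measure $x$, and it is unique
up to isomorphism.
\end{theorem}

In particular, clopen sets of equal measure are isomorphic. We use this without
further mention. The next result is needed only for examples.

\begin{theorem}[\cite{WehEmb}]
\label{thm:emb}
Every countable simple conical monoid has an embedding that reflects $\leq$
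into a countable simple conical refinement monoid.
\end{theorem}

A {\em frame} in a conical refinement monoid $M$ is a homomorphism
$\nu:\N^P\to M$, where $P$ is a finite set. For $\xi=\sum_p\xi_pp\in\N^P$, put
$\supp\xi=\{p:\xi_p\neq0\}$. To {\em refine} the frame means to choose a frame
$\nu':\N^{P'}\to M$ and a homomorphism $\iota:\N^P\to\N^{P'}$ with
$\nu'\iota=\nu$. We then write $\nu,P,\xi$ for $\nu',P',\iota(\xi)$.
Constructions like those in the next lemma appear in \cite{PerRor}.

\begin{lemma}
\label{lem:frame}
Let $\nu:\N^P\to M$ be a frame and let $\xi,\eta\in\N^P$.
\begin{enumerate}
\item[(a)] If $\nu(\xi)=x_1+\dots+x_k$, then after a refinement
$\xi=\theta_1+\dots+\theta_k$ with $\nu(\theta_i)=x_i$.
\item[(b)] If $\nu(\xi)\in\gen{\nu(\eta)}$, then after a refinement
$\supp\xi\subseteq\supp\eta$.
\item[(c)] If $\nu(\xi)\in\gen x$, then after a refinement
$\sum_{p\in\supp\xi}\nu(p)\leq x$.
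\end{enumerate}
Each conclusion survives all further refinements.
\end{lemma}
\begin{proof}
(a) Write $\xi=p_1+\dots+p_n$, with repetitions, and refine the equality
$\sum_j\nu(p_j)=\sum_ix_i$. This gives finitely many decompositions of each
$\nu(p)$. Replace $p$ by a sum of new generators, one for each term of a common
refinement of these decompositions.

(b) Let $P_1=\supp\xi\setminus\supp\eta$. For some $n$ we have
$\sum_{p\in P_1}\nu(p)\leq\nu(n\eta)$. Apply (a) to $n\eta$ in the frame on
$P\setminus P_1$. We obtain $\theta_p\leq n\eta$ with $\nu(\theta_p)=\nu(p)$,
and we send $p\in P_1$ to $\theta_p$.

(c) Add a generator $q$ with $\nu(q)=x$ and apply (b) with $\eta=q$.

The last statement follows from
$\supp\iota(\xi)=\bigcup_{p\in\supp\xi}\supp\iota(p)$.
\end{proof}

\begin{corollary}
\label{cor:lower}
Let $M$ be a conical refinement monoid. If $x\in\gen y$, there is $z\leq x,y$
with $\gen z=\gen x$. If $M$ is simple and atomless, it is weakly divisible.
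\end{corollary}
\begin{proof}
Take a frame with $\nu(\xi)=x$, $\nu(\eta)=y$ and
$\supp\xi\subseteq\supp\eta$, and put $z=\sum_{p\in\supp\xi}\nu(p)$. If $M$ is
simple and atomless, it follows that every $x\neq0$ has the form $2z+x'$ with
$z\neq0$. Take a frame with $\nu(\xi)=x'$, $\nu(\eta)=z$ and
$\supp\xi\subseteq\supp\eta$. All nonzero coefficients of $2\eta+\xi$ are at
least $2$, so they are sums of twos and threes.
\end{proof}

\section{From finitely generated groups to monoids}

\begin{definition}
For a monoid $M$ with order unit $u$, we consider two conditions.
\begin{enumerate}
\item[(FG1)] There is $C\in\N$ such that, for all $x,y\in M$ and $k\geq1$,
$kx\leq ky$ implies $x\leq y+Cu$.
\item[(FG2)] If $x+y=u$, then $\gen x\cap\gen y=\gen e$ for some $e\in M$.
\end{enumerate}
\end{definition}

Every simple monoid satisfies (FG2). The positive cone of an abelian lattice
ordered group with order unit satisfies both conditions, with $C=0$ and
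$e=x\wedge y$.

\begin{example}
Let $M$ consist of the sequences $(a,b,c_1,c_2,\dots)$ in $\Q^+$ with $c_n=a+b$
for large $n$. It is a weakly divisible conical refinement monoid, and (FG1)
holds with $C=0$. Put $x=(1,0,1,1,\dots)$, $y=(0,1,1,1,\dots)$ and $u=x+y$.
Then $\gen x\cap\gen y$ consists of the sequences with $a=b=0$, so (FG2) fails.
\end{example}

\begin{example}
\label{ex:unbounded}
Let $N\subseteq\Q^+$ be generated by $u=1$ and the numbers $x_q=1+1/q$, where
$q$ is prime. This monoid is simple and conical, and $qx_q\leq q\cdot2u$. If
$x_q\leq Ku$ in $N$, then the coefficient of $x_q$ in any expression for
$K-x_q$ is congruent to $-1$ modulo $q$, so $K>q$. Thus
Theorem~\ref{thm:emb} gives a countable simple conical refinement monoid that
fails (FG1). It is atomless: a simple refinement monoid with an atom consists
of the multiples of that atom, whereas $u$ and $x_2$ are incomparable.
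\end{example}

\begin{example}
\label{ex:bounded}
Fix $C\geq3$, and let $N$ be any countable simple conical monoid with order
unit $u$. Call $y\in N$ {\em small} iff $Cu\not\leq y$. For every equality
$kx+y'=ky$ in $N$ with $k\geq1$, adjoin a generator $z$ subject to
$$
x+z=y+Cu,\qquad kz=y'+kCu .
$$
One side of each relation contains $z$ and the other contains $Cu$. Hence no
relation can be applied to a small element of $N$, and in particular none can
be applied to $0$. So the new monoid is conical, and it has no new inequalities
$x\leq y$ with $x,y\in N$ and $y$ small. It is clearly simple.

Start with the monoid $N$ of Example~\ref{ex:unbounded}, alternate this
construction with Theorem~\ref{thm:emb}, and take the direct limit. We get a
countable simple atomless conical refinement monoid that satisfies (FG1) with
the constant $C$. Since $(C-1)u$ is small, (FG1) fails with the constant $C-3$.
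\end{example}

The first half of the following proof rounds a real flow to an integral one, a
device familiar from the theory of equidecompositions \cite{MarUng}.

\begin{theorem}
\label{thm:nec}
Let a group $G$ with $d$ generators act on a nonempty compact zero-dimensional
Hausdorff space $X$. Then $S(X,G)$, with $u=[X]$, satisfies {\rm(FG1)} with
$C=2d+1$, and it satisfies {\rm(FG2)}.
\end{theorem}
\begin{proof}
Let $s_1,\dots,s_d$ be the generators.

(FG1): Suppose that $kf+h\sim kg$. For $\psi=(\psi_1,\dots,\psi_d)$ in
$C(X,\Z)^d$, put $\partial\psi=\sum_i(\psi_i-s_i\psi_i)$. Every function
$1_U-1_{sU}$ with $s\in G$ is in the range of $\partial$, by induction on the
length of $s$. Hence $kf+h-kg=\partial\varphi$ for some $\varphi$. Put
$$
F(\psi)=f+\lceil h/k\rceil+d+1-\partial\psi .
$$
For $t\in[0,1]$, call $\psi$ {\em $t$-admissible} iff
$0\leq t\varphi_i/k-\psi_i\leq1$ for all $i$. In that case $F(\psi)$ differs at
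each point by at most $d$ from
$$
(1-t)(f+h/k)+tg+(\lceil h/k\rceil-h/k)+d+1 .
$$
Thus $F(\psi)\geq1$. If $t=1$, then also $F(\psi)\leq g+2d+1$, because
$F(\psi)$ has integer values.

As $t$ runs from $0$ to $1$, the tuple $\lfloor t\varphi/k\rfloor$ changes at
finitely many times. Its values just before, at and just after such a time
$t_0$ are all $t_0$-admissible. So we can pass from $0$ to
$\lfloor\varphi/k\rfloor$ through admissible tuples, each step changing one
$\psi_i$ by $\pm1_U$ for a clopen set $U$. Such a step subtracts an indicator
function from $F(\psi)$ and adds a translate of it. Since $F(\psi)\geq1$, the
step preserves $[F(\psi)]$. Therefore
$$
[f]\leq[F(0)]=[F(\lfloor\varphi/k\rfloor)]\leq[g]+(2d+1)u .
$$

(FG2): Let $x=[U]$ and $y=[X\setminus U]$. Put
$E=\bigcup_i(U\bigtriangleup s_iU)$. An orbit meets $E$ iff it meets both $U$
and $X\setminus U$. Hence $\gen x\cap\gen y=\gen{[E]}$.
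\end{proof}

\section{From monoids to finitely generated groups}

We now show that, for weakly divisible monoids, Theorem~\ref{thm:nec} lists all
the restrictions, even if the action is required to be free. We write $F_n$ for
the free group of rank $n$.

\begin{theorem}
\label{thm:main}
Let $M$ be a countable weakly divisible conical refinement monoid with order
unit $u$. Suppose that {\rm(FG1)} holds with the constant $C$ and that
{\rm(FG2)} holds. Then, for every $n\geq12C+23$, there is a free action of
$F_n$ on the Cantor set $X$ such that $(S(X,F_n),[X])$ is isomorphic to
$(M,u)$.
\end{theorem}

The proof takes several lemmas. Until it is finished, $M,u,C$ are as in the
theorem, $X$ is the $M$-space of measure $u$, and $B$ is its algebra of clopen
sets. Since $M$ is atomless, $X$ is a Cantor set. Let $\Gamma$ be the group of
automorphisms of the $M$-space $X$. The letter $A$, with or without
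decorations, denotes a finite subalgebra of $B$, and $\Gamma_A$ is the group of
all $g\in\Gamma$ with $gU=U$ for every $U\in A$. The cosets $g\Gamma_A$ form a
basis of a Polish group topology on $\Gamma$. For each subgroup $G$ of
$\Gamma$, the measure $\mu$ induces a homomorphism $S(X,G)\to M$.

For $U\in B$, let $O(U)$ be the union of all clopen sets $V$ with
$\mu(V)\in\gen{\mu(U)}$. This open set contains $U$ and depends only on
$\mu(U)$. By compactness, a clopen set $V$ lies in $O(U)$ iff
$\mu(V)\in\gen{\mu(U)}$, and then $O(V)\subseteq O(U)$. By refinement,
$O(U\cup V)=O(U)\cup O(V)$. To {\em shrink} $U$ means to replace it by a clopen
subset $U'$ with $O(U')=O(U)$.

\begin{lemma}
\label{lem:O}
Let $U,V\in B$.
\begin{enumerate}
\item[(a)] If $U\subseteq O(V)$, there are clopen sets $U'\subseteq U$ and
$V'\subseteq V$ of equal measure with $O(U')=O(V')=O(U)$.
\item[(b)] We can shrink $U$ and $V$ so that they become disjoint.
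\item[(c)] There is $E\in B$ with $O(U)\cap O(X\setminus U)=O(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Corollary~\ref{cor:lower}. For (b), write
$\mu(U\cap V)=2y+3z$ and choose two disjoint subsets of $U\cap V$ of measure
$y+z$. Add one to $U\setminus V$ and the other to $V\setminus U$. For (c),
write the element $e$ given by (FG2) as a sum of measures of clopen sets, and
let $E$ be the union of these sets.
\end{proof}

\begin{lemma}
\label{lem:derange}
Let $h:U\to V$ be an isomorphism between clopen subsets of an $M$-space. There
is an automorphism $g$ of $U$ such that $hg$ has no fixed point.
\end{lemma}
\begin{proof}
By weak divisibility, $U$ is a disjoint union of two $M$-spaces of the form
$Z\times\{1,\dots,k\}$, with $k=2$ and $k=3$. We define $g$ on each of them
separately. For $\omega\in Z$, call a pair $(j,i)$ {\em forbidden} iff
$$
h(\omega,i)\in Z\times\{j\}\quad\text{and}\quad(\omega,j)\in h(Z\times\{i\}).
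$$
The forbidden pairs form a partial permutation of $\{1,\dots,k\}$, which is
locally constant in $\omega$. Extend it to a permutation and compose with a
$k$-cycle. This gives a locally constant family of permutations $\pi_\omega$
for which no pair $(j,\pi_\omega j)$ is forbidden. Put
$g(\omega,j)=(\omega,\pi_\omega j)$. If $hg$ fixed $(\omega,j)$, then
$(j,\pi_\omega j)$ would be forbidden.
\end{proof}

By a {\em word} we mean an element of the free group on $\lt_0,\dots,\lt_m$.
Given a fixed $\beta\in\Gamma$ and $\sigma\in\Gamma^m$, we obtain
$w(\sigma)\in\Gamma$ by substituting $\beta$ for $\lt_0$ and $\sigma_i$ for
$\lt_i$. We say that $w$ is {\em free at} $\sigma$ iff $w(\sigma)$ has no fixed
point.

\begin{lemma}
\label{lem:free}
Let $w\neq1$ be a word. Suppose that $\beta$ has no periodic point, or that $w$
does not contain $\lt_0$. Then $w$ is free on a dense open subset of
$\Gamma^m$.
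\end{lemma}
\begin{proof}
A homeomorphism has no fixed point in a clopen set $U$ iff $U$ has a clopen
partition whose parts are disjoint from their own images. So this is an open
condition.

We prove density by induction on the length of $w$. Conjugates of powers of
$\lt_0$ need no argument. In the other cases we may assume, after conjugation
and inversion, that $w=a_l\cdots a_1$ is cyclically reduced and that
$a_1=\lt_i$ with $i\geq1$. Put $w_j=a_j\cdots a_1$. Let $\mathcal U$ be a
nonempty open subset of $\Gamma^m$. By induction, after decreasing
$\mathcal U$, there is a clopen partition of $X$ such that every part $U$
satisfies
\begin{equation}
\label{eq:avoid}
w_j(\sigma)U\cap U=\emptyset\qquad(0<j<l,\ \sigma\in\mathcal U).
\end{equation}
Fix a part $U$, and choose $\sigma$ and $A$ with
$\sigma\Gamma_A^m\subseteq\mathcal U$. Apply Lemma~\ref{lem:derange} in the
intersection of $U$ with each atom of $A$. We get $g\in\Gamma_A$, supported in
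$U$, such that $w(\sigma)g$ has no fixed point in $U$. Let $\tau$ be $\sigma$
with $\sigma_i$ replaced by $\sigma_ig$. By \eqref{eq:avoid} and since
$a_l\neq\lt_i^{-1}$, the change affects the trajectory of a point of $U$ only
at the first letter. So $w(\tau)=w(\sigma)g$ on $U$. Decrease $\mathcal U$ to a
neighbourhood of $\tau$ on which $w$ has no fixed point in $U$, and go on to
the next part.
\end{proof}

Our next aim is a single homeomorphism that links all parts of $X$ whose ideals
overlap. For $\beta\in\Gamma$, let $\Gr(\beta,A)$ be the directed graph on the
atoms of $A$ with an edge $Y\to Y'$ iff $\beta Y\cap Y'\neq\emptyset$. For
$\omega\in X$, let $\Gr_\omega(\beta,A)$ be the subgraph formed by the vertices
with $\omega\in O(Y)$ and the edges with $\omega\in O(\beta Y\cap Y')$. We call
$\beta$ {\em $A$-connected} iff every $\Gr_\omega(\beta,A)$ is connected as an
undirected graph. This property depends only on the coset $\beta\Gamma_A$, and
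it passes to subalgebras of $A$. Moreover, $\beta$ is $A$-connected iff
$\beta^{-1}$ is $\beta A$-connected.

\begin{lemma}
\label{lem:step}
Let $\beta$ be $A$-connected, let $A\subseteq A'$ and let $l\geq1$. There are
$\beta'\in\beta\Gamma_A$ and $A''\supseteq A'$ such that $\beta'$ is
$A''$-connected and $\Gr(\beta',A'')$ has no directed cycle of length at most
$l$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:free} for the words $\lt_1,\dots,\lt_1^l$, we may assume that
$\beta$ has no point of period at most $l$. Choose a clopen partition
$\mathcal P$ whose parts are disjoint from their own images under
$\beta,\dots,\beta^l$. Enlarge $A'$ to contain $\beta^{-j}\mathcal P$ for
$0\leq j\leq l$. Then $\Gr(\beta,A')$ has no directed cycle of length
$j\leq l$, since an atom on such a cycle would lie in the same part of
$\mathcal P$ as its image under $\beta^j$. Let $A^+$ be generated by the
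algebras $\beta^{-j}A'$, $0\leq j\leq l+1$.

Let $U\in A'$ and $\omega\in O(U)\cap O(X\setminus U)$. We claim that either
$\omega\in O(U\bigtriangleup\beta U)$, or $\omega\in O(Y)\cap O(Y')$ for some
atoms $Y\subseteq U$ and $Y'\subseteq X\setminus U$ of $A^+$ that lie in one
atom of $A$. Indeed, if the second alternative fails, then $U$ divides the
vertices of $\Gr_\omega(\beta,A)$ into two nonempty classes. An edge between
the classes gives the first alternative.

Let $E$ be as in Lemma~\ref{lem:O}(c). By compactness, $E$ is covered by
$O(U\bigtriangleup\beta U)$ and finitely many clopen sets $K$, each inside one
of the sets $O(Y)\cap O(Y')$ above. Then $O(E)$ is covered by
$O(U\bigtriangleup\beta U)$ and the sets $O(K)$. By Lemma~\ref{lem:O}(a),
choose $R\subseteq Y$ and $R'\subseteq Y'$ with $O(R)=O(R')=O(K)$. Doing this
for all $U\in A'$, we get finitely many pairs $(R_i,R'_i)$ of nonempty sets
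with the following property.
\begin{enumerate}
\item[($*$)] Each $\Gr_\omega(\beta,A')$ becomes connected if we join the atoms
containing $R_i$ and $R_i'$ whenever $\omega\in O(R_i)$.
\end{enumerate}

Make a list of the sets $R_i$, the sets $R'_i$ and the sets
$E_{YY'}=Y\cap\beta^{-1}Y'$, where $Y,Y'$ are atoms of $A'$. By repeated use of
Lemma~\ref{lem:O}(b), shrink them so that
$\beta^jS\cap\beta^{j'}S'=\emptyset$ for different members $S,S'$ of the list
and $0\leq j,j'\leq l+1$. Shrink again to get $\mu(R_i)=\mu(R_i')$. Let
$g\in\Gamma_A$ exchange each $R_i$ with $R'_i$ and fix all other points. Put
$\beta'=\beta g$.

The sets $\beta^jR_i$ and $\beta^jR'_i$ with $1\leq j\leq l$ are pairwise
disjoint, and each lies in an atom of $A'$. Call them {\em new}, and let $A''$
be generated by them and $A'$. Its other atoms are the sets $Y^\circ$ obtained
by removing the new sets from an atom $Y$ of $A'$. The shrunken sets $E_{YY'}$
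show that $Y\mapsto Y^\circ$ embeds $\Gr_\omega(\beta,A')$ in
$\Gr_\omega(\beta',A'')$. The map $\beta'$ acts along the chain
$$
R_i\to\beta R'_i\to\dots\to\beta^lR'_i\to\beta^{l+1}R'_i ,
$$
and along the same chain with $R_i$ and $R_i'$ exchanged. If
$\omega\in O(R_i)$, these chains give paths in $\Gr_\omega(\beta',A'')$, and
the atoms containing $R'_i$ and $\beta^{l+1}R'_i$ are already connected in
$\Gr_\omega(\beta,A')$. So ($*$) shows that $\beta'$ is $A''$-connected.

A directed cycle of $\Gr(\beta',A'')$ through a new atom runs through a whole
chain, so its length exceeds $l$. Any other directed cycle comes from one in
$\Gr(\beta,A')$.
\end{proof}

\begin{corollary}
\label{cor:beta}
There is $\beta\in\Gamma$ that has no periodic point and is $A$-connected for
every $A$.
\end{corollary}
\begin{proof}
The identity is $\{\emptyset,X\}$-connected. Apply Lemma~\ref{lem:step}
alternately to the current map and to its inverse. We get algebras
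$A_1\subseteq A_2\subseteq\cdots$ and $A_j$-connected maps $\beta_j$ with
$\beta_{j+1}\in\beta_j\Gamma_{A_j}$ and
$\bigcup_jA_j=\bigcup_j\beta_jA_j=B$. We can also arrange that, for every $l$,
some $\Gr(\beta_j,A_j)$ has no directed cycle of length at most $l$. The union
of the restrictions $\beta_j|_{A_j}$ is the required automorphism.
\end{proof}

From now on, $\beta$ is fixed as in Corollary~\ref{cor:beta}. For a finite
tuple $\sigma$ in $\Gamma$, let $G_\sigma$ be the group generated by $\beta$
and the entries of $\sigma$.

\begin{lemma}
\label{lem:reach}
Let $A$ be given, together with finitely many pairs $(U,V)$ of clopen sets such
that $U\subseteq O(V)$. There is $g\in\Gamma_A$ such that, for each pair, the
$G_g$-translates of $V$ cover $U$.
\end{lemma}
\begin{proof}
Take a pair $(U,V)$ and a point $\omega\in U$. There is an undirected path
$Y_0,\dots,Y_l$ in $\Gr_\omega(\beta,A)$ with $\omega\in Y_0$ and
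$\omega\in O(V\cap Y_l)$. So there are clopen sets $E_i\subseteq Y_i$ and signs
$\epsilon_i$ such that $\omega\in O(E_i)$,
$\beta^{\epsilon_i}E_i\subseteq Y_{i+1}$ for $i<l$, and $E_l\subseteq V$.
Choose a clopen neighbourhood $K\subseteq Y_0$ of $\omega$ that lies in every
$O(E_i)$. By Lemma~\ref{lem:O}(a), we may decrease the sets $E_i$ so that
$O(E_i)=O(K)$. If the conclusion holds for the pairs $(K,E_0)$ and
$(\beta^{\epsilon_i}E_i,E_{i+1})$, then it holds for $(K,V)$. By compactness,
we may therefore assume that each pair lies in a single atom $Y$ of $A$.

The pairs in $Y$ generate a finite partition of $Y$. Regard its parts as the
generators of a frame, with $\nu=\mu$, so that each $U$ and $V$ is a sum of
generators. By Lemma~\ref{lem:frame}(b), refine the frame so that
$\supp U\subseteq\supp V$ for every pair. Each part is now a sum of new
generators $p$; cut it accordingly into clopen pieces of measure $\nu(p)$,
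labelled by $p$. Let $g$ permute cyclically the pieces of $Y$ that have the
same label. Every piece of $U$ is moved into $V$ by a power of $g$.
\end{proof}

The next two lemmas show that a fixed proportion of any relation can be
absorbed into a frame.

\begin{lemma}
\label{lem:loop}
If $x+z=y+z$ in $M$, then $z=s+t$ for some $s,t$ with $x+s=y+s$ and $z\leq3t$.
\end{lemma}
\begin{proof}
Take disjoint $M$-spaces $U,V,Z$ of measures $x,y,z$ and an isomorphism
$h:U\cup Z\to V\cup Z$. By Lemma~\ref{lem:derange}, we may assume that $h$ has
no fixed point. Partition $Z$ into finitely many clopen sets, each disjoint
from its image. Go through these sets in turn, selecting the points whose image
and preimage have not been selected before. This gives a clopen set
$T\subseteq Z$ with
$$
T\cap hT=\emptyset,\qquad Z\subseteq T\cup hT\cup h^{-1}T .
$$
The map that equals $h^2$ on $h^{-1}T$ and $h$ elsewhere is an isomorphism from
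$U\cup(Z\setminus T)$ onto $V\cup(Z\setminus T)$. Put $s=\mu(Z\setminus T)$ and
$t=\mu(T)$.
\end{proof}

\begin{lemma}
\label{lem:compress}
Let $\nu:\N^P\to M$ be a frame and let $\nu(\xi)=\nu(\eta)$. After a
refinement, $\xi=\zeta+\xi'$ and $\eta=\zeta+\eta'$, where
$$
\nu(\xi')=\nu(\eta'),\qquad22\,\nu(\xi')\leq21\,\nu(\xi).
$$
\end{lemma}
\begin{proof}
We ignore the generators outside $\supp(\xi+\eta)$. Let $N$ be the largest
coefficient of $\xi$ and $\eta$. As long as $\max(\xi_p,\eta_p)<N$ for some
$p$, use weak divisibility to replace $p$ by $2p'+3p''$. This process stops,
and then
$$
N\leq\max(\xi_p,\eta_p)\leq3N\qquad(p\in P).
$$
Let $P_+=\{p:\xi_p\geq\eta_p\}$ and $P_-=P\setminus P_+$. Take disjoint
$M$-spaces $Z_p$ of measure $\nu(p)$, and put $Z_\pm=\bigcup_{p\in P_\pm}Z_p$.
There is an isomorphism
$$
h:\bigcup_pZ_p\times\{1,\dots,\xi_p\}\longrightarrow
\bigcup_pZ_p\times\{1,\dots,\eta_p\}.
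$$
Consider the points over $Z_+$ that $h$ maps to points over $Z_-$. Fixing the
second coordinates of the point and of its image, we get finitely many partial
isomorphisms from $Z_+$ to $Z_-$. Go through them in turn, keeping those pairs
of points of which neither has been used before. The result is an isomorphism
$f:D_+\to D_-$ between clopen sets $D_\pm\subseteq Z_\pm$, such that each point
considered lies over $D_+$ or is mapped to a point over $D_-$. Put
$c=\mu(D_+)$. All other points lie over $Z_-$ or are mapped to points over
$Z_+$. Hence
\begin{equation}
\label{eq:count}
\nu(\xi)\leq\sum_{p\in P_-}\xi_p\nu(p)+\sum_{p\in P_+}\eta_p\nu(p)+6Nc
=\nu(\xi\wedge\eta)+6Nc ,
\end{equation}
where $\wedge$ is the coordinatewise minimum.

Now refine the frame. Take a generator for each set
$Z_p\setminus(D_+\cup D_-)$. For $p\in P_+$ and $q\in P_-$, take one generator
that represents both $Z_p\cap f^{-1}Z_q$ and its image under $f$. Send each old
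generator $p$ to the sum of the generators that represent the parts of $Z_p$.
A generator of the second kind has coefficient at least $N$ in both $\xi$ and
$\eta$. Let $\theta=\xi\wedge\eta$, computed in the new frame. Then
$\nu(\theta)\geq Nc$, and $\theta$ dominates the image of the old minimum. So
\eqref{eq:count} gives $\nu(\xi)\leq7\nu(\theta)$.

Apply Lemma~\ref{lem:loop} with $x=\nu(\xi-\theta)$, $y=\nu(\eta-\theta)$ and
$z=\nu(\theta)$. After a refinement, $\theta=\theta'+\zeta$ with
$\nu(\theta')=s$ and $\nu(\zeta)=t$. Put $\xi'=\xi-\zeta$ and
$\eta'=\eta-\zeta$. Then $\nu(\xi')=\nu(\eta')$ and $\nu(\xi)\leq21t$, so
\[
22\,\nu(\xi')\leq21\,\nu(\xi')+\nu(\xi)\leq21\,\nu(\xi')+21t=21\,\nu(\xi).
\qedhere
\]
\end{proof}

Put $r=6C+10$. The point of the next statement is that $r$ depends neither on
$A$ nor on the number of relations.

\begin{proposition}
\label{prop:key}
Let $A$ be given, together with clopen sets $U_j,V_j$ such that
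$\mu(U_j)=\mu(V_j)$ for $1\leq j\leq J$. There is $\gamma\in\Gamma_A^r$ such
that $[U_j]=[V_j]$ in $S(X,G_\gamma)$ for all $j$.
\end{proposition}
\begin{proof}
We may assume that $U_j,V_j\in A$.

{\em Step 1: compressing the relations.} Start with the frame generated by the
atoms of $A$, and write $\hat U$ for the sum of the atoms in $U\in A$. Choose
$l$ with $J\cdot21^l\leq22^l$, and apply Lemma~\ref{lem:compress} $l$ times to
each relation. We obtain
$$
\hat U_j=\zeta_j+\xi_j,\qquad\hat V_j=\zeta_j+\eta_j,\qquad
\nu(\xi_j)=\nu(\eta_j),\qquad22^l\nu(\xi_j)\leq21^lu .
$$
Then $22^l\sum_j\nu(\xi_j)\leq22^lu$, and (FG1) gives
$\sum_j\nu(\xi_j)\leq(C+1)u$.

By refinement, there are clopen sets $W_{ijY}\subseteq Y$, for $0\leq i\leq C$
and atoms $Y$ of $A$, that are pairwise disjoint for each fixed $i$ and satisfy
$\nu(\xi_j)=\sum_{i,Y}\mu(W_{ijY})$. By Lemma~\ref{lem:frame}(a), we may write
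$$
\xi_j=\sum_{i,Y}\xi_{ijY},\qquad\eta_j=\sum_{i,Y}\eta_{ijY},\qquad
\nu(\xi_{ijY})=\nu(\eta_{ijY})=\mu(W_{ijY}).
$$
Call the pairs $(Y,\hat Y)$, $(W_{ijY},\xi_{ijY})$ and $(W_{ijY},\eta_{ijY})$
{\em tasks}. In each task $(W,\theta)$, the set $W$ lies in an atom of $A$ and
$\nu(\theta)=\mu(W)$. The tasks fall into $2C+3$ families, such that the sets
$W$ within a family are disjoint.

It suffices to find $\gamma$ and, after further refinements, a homomorphism
$\nu_1:\N^P\to S(X,G_\gamma)$ with $\nu_1(\theta)=[W]$ for every task. Indeed,
then $\nu_1(\xi_j)=\nu_1(\eta_j)$, and so
$[U_j]=\nu_1(\hat U_j)=\nu_1(\hat V_j)=[V_j]$.

{\em Step 2: one copy of each generator.} Discard the generators that occur in
no task. Replace each remaining $p$ by $2p'+3p''$, so that all nonzero
coefficients in the tasks are at least $2$. Later refinements preserve this
property. Choose clopen sets $K_p$ of measure $\nu(p)$. For every task
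$(W,\theta)$ and $p\in\supp\theta$, we have $K_p\subseteq O(W)$. Apply
Lemma~\ref{lem:reach} to these pairs to get $g_0\in\Gamma_A$, and put
$S_0=S(X,G_{g_0})$.

The map $\nu_0(p)=[K_p]$ is a frame in $S_0$ that lifts $\nu$, and
$\nu_0(\theta)\in\gen{[W]}$ for every task. By Lemma~\ref{lem:frame}(c),
applied in $S_0$, we can refine it so that
$$
\sum_{p\in\supp\theta}\nu_0(p)\leq[W]\qquad\text{for every task }(W,\theta).
$$
Composition with $S_0\to M$ gives a corresponding refinement of $\nu$.

{\em Step 3: the other copies.} Fix a task $(W,\theta)$. By Step 2, $W$
contains disjoint clopen sets $E_p$, $p\in\supp\theta$, with $[E_p]=\nu_0(p)$
in $S_0$. Independently of these, partition $W$ into clopen sets $W_{p,i}$ of
measure $\nu(p)$, where $1\leq i\leq\theta_p$. Put $E=\bigcup_pE_p$ and
$W_1=\bigcup_pW_{p,1}$. Choose an isomorphism $h:E\to W_1$ with
$hE_p=W_{p,1}$. We define three automorphisms of $W$.
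\begin{itemize}
\item The map $g_1$ permutes $W_{p,1},\dots,W_{p,\theta_p}$ cyclically for each
$p$. Since $\theta_p\geq2$, we have $g_1W_1\cap W_1=\emptyset$.
\item The involution $g_2$ exchanges $E\setminus W_1$ with its image by means
of $h$.
\item The involution $g_3$ exchanges $E\cap W_1$ with its image by means of
$g_1h$.
\end{itemize}
In the last two cases the set is disjoint from its image, so the definitions
make sense. The map $h$ agrees with $g_2$ on $E\setminus W_1$ and with
$g_1^{-1}g_3$ on $E\cap W_1$. Therefore each $W_{p,i}$ is equidecomposable with
$E_p$ by means of $g_1,g_2,g_3$.

Since the sets $W$ in a family are disjoint, three elements of $\Gamma_A$ serve
all its tasks at once. Together with $g_0$, we have $1+3(2C+3)=r$ elements. Let
$\gamma$ be this tuple and let $\nu_1$ be the image of $\nu_0$ in
$S(X,G_\gamma)$. Then $[W]=\sum_p\theta_p[E_p]=\nu_1(\theta)$ for every task.
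\end{proof}

To apply Proposition~\ref{prop:key} repeatedly, we need a piecewise form of
Nielsen transformations. Fix $i$ with $1\leq i\leq m$, two finite clopen
partitions $(K_j)$ and $(K'_j)$ of $X$, and words $v_j$ that do not contain
$\lt_i$. The set
$$
D=\{\sigma\in\Gamma^m:v_j(\sigma)K_j=K'_j\text{ for all }j\}
$$
is open. For $\sigma\in D$, let $v(\sigma)\in\Gamma$ agree with $v_j(\sigma)$
on $K_j$. The map $\Phi:D\to D$ that replaces $\sigma_i$ by
$\sigma_iv(\sigma)$ is called a {\em move}. It is a homeomorphism, and its
inverse is a move. The groups $G_\sigma$ and $G_{\Phi\sigma}$ have the same
full group, hence the same equidecomposability relation.

\begin{lemma}
\label{lem:move}
Let $\Phi:D\to D$ be a move and let $w\neq1$ be a word. There is a finite set
$\mathcal W$ of nontrivial words such that, if all of them are free at
$\sigma\in D$, then $w$ is free at $\Phi\sigma$.
\end{lemma}
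\begin{proof}
In the reduced form of $w$, replace each $\lt_i$ by some $\lt_iv_j$ and each
$\lt_i^{-1}$ by some $v_j^{-1}\lt_i^{-1}$. Let $\mathcal W$ be the set of
nontrivial words so obtained. For $\sigma\in D$ and $\omega\in X$, the
trajectory of $\omega$ selects the indices $j$, and it yields a word $w'$ with
$w(\Phi\sigma)\omega=w'(\sigma)\omega$. It suffices to show that $w'\neq1$.

This is clear if $w$ does not contain $\lt_i$. Otherwise, we check that no two
consecutive occurrences of $\lt_i^{\pm1}$ cancel. Suppose that they have
opposite signs, and let $a\neq1$ be the word between them in $w$. In a subword
$\lt_i^{-1}a\lt_i$, the middle part is not changed. A subword
$\lt_ia\lt_i^{-1}$ becomes $\lt_iv_jav_k^{-1}\lt_i^{-1}$, where some point
$\omega'$ satisfies $\omega'\in K_k$ and $a(\sigma)\omega'\in K_j$. If
$v_jav_k^{-1}=1$, then $v_k(\sigma)\omega'\in K'_k\cap K'_j$. This forces $j=k$
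and $a=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=n-1$, so that $m\geq2r+2$. Call $\sigma\in\Gamma^m$ {\em basic} iff at
least $r$ of its entries are the identity. Let $\mathcal Z$ be the set of
tuples that can be made basic by finitely many moves. We claim that every
$\sigma\in\mathcal Z$ has the following properties.
\begin{enumerate}
\item[(i)] If $\mu(U)=\mu(V)$, then $\sigma$ is a limit of tuples
$\tau\in\mathcal Z$ with $[U]=[V]$ in $S(X,G_\tau)$.
\item[(ii)] For every finite set of nontrivial words, $\sigma$ is a limit of
tuples $\tau\in\mathcal Z$ at which all these words are free.
\end{enumerate}
Both properties pass to limits. Both are preserved by moves; for (ii), this is
Lemma~\ref{lem:move}. So it suffices to consider a basic tuple, say
$\sigma=(\sigma_1,\dots,\sigma_{m-r},1,\dots,1)$.

(i): Given $A$, apply Proposition~\ref{prop:key} to the pair $(U,V)$ and all
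pairs $(Y,\sigma_iY)$, where $Y$ is an atom of $A$. We get
$\gamma\in\Gamma_A^r$. For each $i$, the equidecompositions of the atoms $Y$
with the sets $\sigma_iY$ combine into an element $\tau_i$ of the full group of
$G_\gamma$, and $\tau_i\in\sigma_i\Gamma_A$. Put
$$
\tau=(\tau_1,\dots,\tau_{m-r},\gamma)\in\sigma\Gamma_A^m .
$$
Then $m-r$ moves carry $\tau$ to $(1,\dots,1,\gamma)$. Thus
$\tau\in\mathcal Z$, and (i) follows.

(ii): The preceding paragraph shows that $\sigma$ is a limit of tuples that can
be moved to tuples with at least $r+2$ identity entries. So it suffices to
prove (ii) for a tuple with $\sigma_1=\dots=\sigma_{r+2}=1$. Let $N$ exceed the
lengths of the given words. Let $\epsilon$ be the endomorphism of the free
group given by
$$
\epsilon(\lt_i)=\lt_1^{iN}\lt_2\lt_1^{-iN}\qquad(3\leq i\leq r+2),
$$
which fixes the other letters.

None of the given words $w$ is killed by $\epsilon$. To see this, consider two
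consecutive maximal powers of letters $\lt_i,\lt_j$ in $w$, where
$3\leq i,j\leq r+2$. Let $a$ be the word between them, so that $a\neq1$ or
$i\neq j$. In $\epsilon(w)$, the corresponding powers of $\lt_2$ are separated
by $\lt_1^{-iN}a\lt_1^{jN}$. Since $a$ is shorter than $N$, the reduced form of
this word is nonempty, and it begins and ends with $\lt_1^{\pm1}$. The initial
and final segments of $w$ behave in the same way on their inner ends. So these
powers of $\lt_2$ survive.

Given $A$, use Lemma~\ref{lem:free} to choose $\rho\in\sigma\Gamma_A^m$ at
which all the words $\epsilon(w)$ are free. Put
$\tau_i=\epsilon(\lt_i)(\rho)$. Since $\rho_1,\rho_2\in\Gamma_A$, we have
$\tau\in\sigma\Gamma_A^m$. The given words are free at $\tau$. The $r$ entries
$\tau_3,\dots,\tau_{r+2}$ are words in $\tau_1,\tau_2$, so $r$ moves make
$\tau$ basic. This proves the claim.

The closure $\overline{\mathcal Z}$ is a nonempty Polish space. For fixed
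$U,V$, the condition that $[U]=[V]$ in $S(X,G_\sigma)$ is open, because it is
witnessed by finitely many equalities $w(\sigma)K=K'$. Freeness of a word is
open as well. There are countably many words and pairs $U,V$. By the claim and
the Baire category theorem, there is $\sigma\in\overline{\mathcal Z}$ at which
every nontrivial word is free, and for which $\mu(U)=\mu(V)$ always implies
$[U]=[V]$. Thus $\beta,\sigma_1,\dots,\sigma_m$ define a free action of $F_n$.

Consider the homomorphism $S(X,F_n)\to M$, which sends $[X]$ to $u$. It is
surjective, since every element of $M$ is a sum of elements below $u$. If
$\sum_i\mu(U_i)=\sum_j\mu(V_j)$, then refinement gives partitions
$U_i=\bigcup_jU_{ij}$ and $V_j=\bigcup_iV_{ij}$ with
$\mu(U_{ij})=\mu(V_{ij})$. Hence $\sum_i[U_i]=\sum_j[V_j]$, and the
homomorphism is injective.
\end{proof}

\begin{corollary}
\label{cor:virt}
Let $G$ be a finitely generated virtually free group that is not virtually
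cyclic. Every monoid $M$ as in Theorem~\ref{thm:main} is the type semigroup of
a free action of $G$ on the Cantor set, in which the whole space has as its
type a multiple of $u$.
\end{corollary}
\begin{proof}
The group $G$ has a free subgroup $H$ of finite index and of rank at least
$12C+23$. Let $H$ act on $X$ as in Theorem~\ref{thm:main}. The induced space
$X'=G\times_HX$ is a disjoint union of $[G:H]$ translates of $X$, and $G$ acts
freely on it. An element of $G$ maps a point of $X$ into $X$ only if it belongs
to $H$. So the inclusion of $X$ induces an isomorphism from $S(X,H)$ onto
$S(X',G)$.
\end{proof}

\begin{corollary}
\label{cor:min}
For a monoid $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is the type semigroup of a minimal action of a finitely
generated group on the Cantor set.
\item[(b)] $M$ is the type semigroup of a free minimal action of $F_2$ on the
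Cantor set.
\item[(c)] $M$ is a countable, simple, atomless, conical refinement monoid that
satisfies {\rm(FG1)} for some, equivalently every, $u\neq0$.
\end{enumerate}
Suppose that these conditions hold. Fix $u\neq0$ and let $C$ be the least
constant in {\rm(FG1)}. The least number $d$ of generators of a group that
realizes $(M,u)$ on the Cantor set satisfies
$$
(C-1)/2\leq d\leq12C+23 .
$$
\end{corollary}
\begin{proof}
Clearly (b) implies (a). If (a) holds, then $M$ is simple by minimality, it is
atomless because the space has no isolated point, and it satisfies (FG1) by
Theorem~\ref{thm:nec}. If (c) holds, then $M$ is weakly divisible by
Corollary~\ref{cor:lower}, and (FG2) is trivial. So Corollary~\ref{cor:virt}
gives a free action of $F_2$, which is minimal because $M$ is simple. The
bounds are those of Theorems~\ref{thm:nec} and~\ref{thm:main}.
\end{proof}

Thus no finitely generated group realizes the monoid of
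Example~\ref{ex:unbounded} on a compact space. The monoids of
Example~\ref{ex:bounded} are all realized, and they show that $d$ takes
arbitrarily large values.

Finally, we return to MV-algebras. In the terminology of \cite{Jen}, $(B,H)$ is
an {\em MV-pair} iff two conditions hold. First, if $a\leq b$ and $f(a)\leq b$
with $f\in H$, then some $h\in H$ satisfies $h(a)=f(a)$ and $h(b)=b$. Second,
every element of $\{a\wedge f(b):f\in H\}$ lies below a maximal one. By
\cite{Mun}, every MV-algebra is the interval $[0,u]$ in the positive cone $M$
of an abelian lattice ordered group with order unit.

\begin{corollary}
Let $[0,u]$ be a nontrivial countable MV-algebra whose cone $M$ is weakly
divisible. There is a free action of $F_{23}$ on the Cantor set, with clopen
algebra $B$ and full group $H$, such that $(B,H)$ is an MV-pair and $B/H$ is
isomorphic to $[0,u]$.
\end{corollary}
\begin{proof}
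Apply Theorem~\ref{thm:main} with $C=0$. Since $M$ is cancellative, two subsets
of $b$ with equal types have complements in $b$ with equal types. This gives
the first condition, and it shows that the $H$-orbits in $B$ are exactly the
types in $[0,u]$. Every element of $\{a\wedge f(b):f\in H\}$ has type at most
$[a]\wedge[b]$, so it lies below some $c\leq a$ of exactly this type. Some
$h\in H$ maps a subset of $b$ onto $c$. Comparing types, we see that
$c=a\wedge h(b)$ and that $c$ is maximal.
\end{proof}

\end{document}
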